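# Termination and Correctness of M-Monoid Parsing: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the weighted parsing algorithm of Mörbitz and Vogler and give a short proof that its second phase terminates and is correct on all closed inputs. Their main theorem claims the same of the whole algorithm, for closed inputs and for nonlooping inputs. We prove its correctness claim and its nonlooping case in full. The remaining claim, termination on all closed inputs, is false: we refute it with a context-free grammar of four rules. We replace it by a necessary and sufficient condition.

## 1 Introduction

A grammar for a natural language usually allows several analyses of one sentence. In weighted parsing, each analysis receives a weight and the weights are added. Depending on the weight algebra, the sum tells us whether the sentence is grammatical, how many analyses it has, or how probable the best one is. The sum may be infinite, and the literature offers several conditions under which it can still be computed.

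- Goodman [Goo99] uses semirings. His generic procedure requires that the items built for the sentence do not depend on each other cyclically.
- Nederhof [Ned03] admits cycles but requires superior weight functions, so that Knuth's algorithm [Knu77] applies.
- Mohri [Moh02] treats graphs over semirings in which repeating a cycle eventually adds nothing.

Mörbitz and Vogler [MV19a, MV19b, MV21] combine these approaches in *weighted RTG-based language models* (wRTG-LMs). Their *M-monoid parsing algorithm* first builds a grammar of items and then runs a fixed-point iteration, the *value computation algorithm*. They show that this iteration terminates and is correct on closed wRTG-LMs [MV19b, Theorems 7.6 and 7.8]. From this they derive their main theorem [MV19b, Theorem 7.11]. It states that, over finitely decomposable language algebras and d-complete, distributive weight algebras, the whole algorithm terminates and is correct on every closed and on every nonlooping wRTG-LM.

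**The main theorem cannot be proved as stated, because termination fails in the closed case.** Under the same assumptions on the two algebras, we obtain the following results.

- The value computation algorithm terminates and is correct on every closed wRTG-LM (Corollary 6.4). This is their result at full strength.
- The M-monoid parsing algorithm is correct whenever it terminates, and we characterize when it terminates (Theorem 6.5).
- It terminates on every nonlooping wRTG-LM, and on every closed wRTG-LM whose loops are neutral (Theorem 6.6).
- It fails to terminate on a certain closed context-free grammar (Theorem 6.7).

Two observations shorten the proof. First, a stopped iteration could be continued forever without any change, so correctness follows directly from d-completeness and needs no closedness. Second, for termination it suffices that each large tree is absorbed by the smaller ones, and one induction on size does the rest. This removes several ingredients of [MV19b]:

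- the family of $c$-cyclic trees and the subsumption theorems about it,
- the proof that the trees visited by the algorithm are closed under cutting,
- the lexicographic termination measure, and
- the minimal-counterexample argument for correctness.

Our tools have precedents. Reading fixed-point iterates as sums over derivation trees is classical; see [EKL11]. Absorbing large terms into smaller ones by induction is used for commutative semirings by Abo Khamis et al. [ANPSW22] and Frisk et al. [FIKMNPZ26]. Lemmas 4.1, 5.1 and 6.1 and the pigeonhole count in Theorem 4.2 have counterparts in [MV19b], and we prove them here. We know of no other proof of the results of [MV19b] and of no earlier counterexample. Our comparisons concern the arXiv version; we have not checked the journal version [MV21].

The paper is self-contained. The converse direction of the termination criterion, which none of the termination proofs needs, is placed in the appendix.

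## 2 Preliminaries

### 2.1 Monoids and M-monoids

A commutative monoid $(\mathbb K,\oplus,\mathbb 0)$ is *complete* if it has a sum $\sum^\oplus$ of countable families that extends the finite sums and is invariant under regrouping along any partition of the index set. It is *d-complete* [Kar92] if, moreover, every sequence whose partial sums are eventually equal to $x$ has sum $x$.

An *M-monoid* [Kui99] is a commutative monoid with a set $\Omega$ of finitary operations, including the constantly zero ones. It is *distributive* if each operation preserves $\oplus$ and $\mathbb 0$ in each argument.

### 2.2 Regular tree grammars

A *regular tree grammar* (RTG) $G=(N,\Sigma,A_0,R)$ has a finite set $N$ of nonterminals, an initial nonterminal $A_0$, and a finite set $R$ of rules $r=(A\to t)$. Here $t$ is a term over $\Sigma$ whose nonterminal leaves, from left to right, are denoted by $A_1,\dots,A_k$. Grammars and algebras may be many-sorted, and all terms are assumed to be well-sorted.

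The set $\mathrm T_A$ consists of the trees $r(d_1,\dots,d_k)$ with $r=(A\to t)$ and $d_i\in \mathrm T_{A_i}$. By a *tree* we mean an element of some $\mathrm T_A$. We write $d|_p$ for the subtree of $d$ at position $p$, and $d[e]_p$ for the result of replacing it by $e$.

A *branch* of $d$ is the string of rules along a path from the root to a leaf. The *height* of $d$ is the greatest length of a branch, and its *size* is its number of positions. "Smaller" always refers to size. Only finitely many trees have a given height or a given size.

## 3 Weighted RTG-based language models and the M-monoid parsing problem

A *wRTG-LM* $\overline G=((G,\mathcal L),\mathbb K,\mathrm{wt})$ consists of

- an RTG $G$,
- an algebra $\mathcal L$ that interprets $\Sigma$ (the *language algebra*),
- a complete M-monoid $\mathbb K$ (the *weight algebra*), and
- an operation $\mathrm{wt}(r)\in\Omega$ of arity $k$ for each rule $r$ with $k$ nonterminal leaves.

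A tree $d=r(d_1,\dots,d_k)$ with $r=(A\to t)$ has a *value* and a *weight*:
$$d_{\mathcal L}=t_{\mathcal L}\big((d_1)_{\mathcal L},\dots,(d_k)_{\mathcal L}\big),\qquad \|d\|=\mathrm{wt}(r)\big(\|d_1\|,\dots,\|d_k\|\big).$$
The *M-monoid parsing problem* reads as follows.

**Given:** a wRTG-LM $\overline G$ and an $a\in\mathcal L$.

**Compute:** $\displaystyle \mathrm{parse}(a)=\sum\nolimits^{\oplus}_{d\in \mathrm T_{A_0},\ d_{\mathcal L}=a}\|d\|$.

Let $\mathrm{factors}(a)$ be the least set that contains $a$ and contains the arguments of every application of an operation of $\mathcal L$ whose result it contains. The algebra $\mathcal L$ is *finitely decomposable* if all these sets are finite.

> *From now on, every weight algebra is d-complete and distributive. In [MV19b] this is part of the definition of "closed" and an explicit hypothesis in the nonlooping case.*

For a finite set $D$ of trees, let $\|D\|=\bigoplus_{d\in D}\|d\|$. We say that $D$ *absorbs* $d$ if $\|D\|\oplus\|d\|=\|D\|$.

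**Observation 3.1.** Let the finite set $D\subseteq \mathrm T_A$ absorb $e\in \mathrm T_A$.

(i) Every finite superset of $D$ absorbs $e$.

(ii) If $e=d|_p$, then $\{d[e']_p\mid e'\in D\}$ absorbs $d$.

*Proof.* For (i), add the extra weights to both sides. For (ii), distributivity gives a map $f$ that preserves finite sums and satisfies $\|d[e']_p\|=f(\|e'\|)$ for all $e'\in \mathrm T_A$. Apply $f$ to both sides. ∎

A tree $d\in \mathrm T_A$ is *redundant* if the set of smaller trees in $\mathrm T_A$ absorbs it, and *essential* otherwise. By (i), a tree is redundant as soon as some subset of these trees absorbs it.

## 4 Classes of weighted RTG-based language models

### 4.1 Closed wRTG-LMs

An *elementary cycle* is a string $w\in R^*$ that contains a repeated letter while none of its proper substrings does. Its first and last letters agree and its length is at most $|R|+1$. Hence the number $W$ of elementary cycles is finite.

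We write $d\vdash_w d[d|_q]_p$ if the rules on the path from $p$ down to $q$, both ends included, spell $w$. Let $\mathrm{cutout}(d,w)$ be the set of trees obtained from $d$ by one or more such steps. These trees are smaller than $d$ and have the same rule at the root.

A string is *$(c,w)$-cyclic* if it has the form $v_0wv_1\cdots wv_c$, where no $v_i$ contains $w$. For $c\in\mathbb N$, the wRTG-LM $\overline G$ is *$c$-closed* if $\mathrm{cutout}(d,w)$ absorbs $d$ whenever $w$ is an elementary cycle and $d$ has a $(c+1,w)$-cyclic branch. It is *closed* if it is $c$-closed for some $c$.

**Lemma 4.1.** Let $\overline G$ be $c$-closed. If a branch of $d$ contains $c+1$ disjoint occurrences of an elementary cycle $w$, then $\mathrm{cutout}(d,w)$ absorbs $d$.

*Proof.* Take the shortest suffix of the branch that contains $c+1$ disjoint occurrences, and write it as $v_0wv_1\cdots wv_{c+1}$. No $v_i$ contains $w$, since otherwise a shorter suffix would do. So this suffix is a $(c+1,w)$-cyclic branch of a subtree $d|_p$, and $\mathrm{cutout}(d|_p,w)$ absorbs $d|_p$. A cut in $d|_p$ is also a cut in $d$, so Observation 3.1 gives the claim. ∎

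**Theorem 4.2.** A closed wRTG-LM has only finitely many essential trees.

*Proof.* Let it be $c$-closed, and let $d$ have height at least $(cW+1)(|R|+1)$. Some branch of $d$ contains $cW+1$ disjoint blocks of length $|R|+1$. Each block repeats a letter and therefore contains an elementary cycle. Hence $c+1$ blocks contain the same one, and $d$ is redundant by Lemma 4.1. ∎

### 4.2 Nonlooping wRTG-LMs and neutral loops

The *type* of a tree $d$ is $[A,t,b]$, where $A\to t$ is the rule at its root and $b=d_{\mathcal L}$. A tree is *type-essential* if the set of smaller trees of its own type does not absorb it.

A *loop* in $d$ is a pair of positions $p,q$, with $q$ strictly below $p$, such that $d|_p$ and $d|_q$ have the same type. The wRTG-LM is *nonlooping* if no tree has a loop.

We add one notion to those of [MV19b]. An elementary cycle $w$ is *neutral* if $d\vdash_w d'$ always implies $d_{\mathcal L}=d'_{\mathcal L}$. A loop $p,q$ is *neutral* if the string of rules from $p$ to $q$ contains a neutral elementary cycle.

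## 5 M-monoid parsing algorithm

Let $\mathcal L$ be finitely decomposable. As in [MV19b], the operations of both algebras, equality tests, and the computation of factors are taken as given. We also assume that $\Omega$ contains the identity.

### 5.1 Canonical weighted deduction system

The first phase turns $\overline G$ and $a$ into a finite grammar $G'$ with weights in $\mathbb K$. Its nonterminals are the initial nonterminal $[A_0,a]$ and the *items* $[A,t,b]$, where $A\in N$, $t$ is a right-hand side in $R$, and $b\in\mathrm{factors}(a)$. Omitting the terminal symbols, which play no role, its rules are

- $[A,t,b]\to([A_1,t_1,b_1],\dots,[A_k,t_k,b_k])$ with weight $\mathrm{wt}(r)$, for each rule $r=(A\to t)$ and all items with $t_{\mathcal L}(b_1,\dots,b_k)=b$, and
- $[A_0,a]\to([A_0,t,a])$ with the identity as weight, for each rule $A_0\to t$.

**Lemma 5.1.** For each item $[A,t,b]$, the trees of $G'$ in $\mathrm T_{[A,t,b]}$ correspond bijectively to the trees of $G$ of type $[A,t,b]$. The bijection preserves size and weight.

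*Proof.* Replace each rule of $G'$ by the rule of $G$ from which it arose. By induction, the left-hand side at each position is the type of the resulting subtree, so this map is injective. Conversely, all subtrees of a tree with value $b$ have values in $\mathrm{factors}(a)$. Annotating each position with the type of its subtree therefore gives a preimage. ∎

Consequently, the weights of the trees in $\mathrm T_{[A_0,a]}$ are exactly the summands of $\mathrm{parse}(a)$.

### 5.2 Value computation algorithm

The second phase applies the following algorithm to $G'$. We state it for an arbitrary wRTG-LM.

1. Set $V(A)\leftarrow\mathbb 0$ for every $A\in N$.
2. Perform a *round*: for each $A\in N$ in turn, set
$$V(A)\leftarrow\bigoplus_{r=(A\to t)\in R}\mathrm{wt}(r)\big(V(A_1),\dots,V(A_k)\big).$$
3. If some assignment of this round changed $V$, go to step 2. Otherwise return $V(A_0)$.

## 6 Termination and correctness of the M-monoid parsing algorithm

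### 6.1 Properties of the value computation algorithm

We let the rounds continue forever, ignoring step 3, and write $V_n$ for $V$ after $n$ rounds. Each nonterminal is updated once per round, so the algorithm terminates if and only if $V_{n+1}=V_n$ for some $n$.

**Lemma 6.1.** For each $A\in N$ there are finite sets $\emptyset=D_0(A)\subseteq D_1(A)\subseteq\cdots\subseteq \mathrm T_A$ such that $V_n(A)=\|D_n(A)\|$ and $D_n(A)$ contains all trees in $\mathrm T_A$ of height at most $n$.

*Proof.* Start with empty sets $D(A)$, and accompany each assignment to $V(A)$ by
$$D(A)\leftarrow\{r(d_1,\dots,d_k)\mid r=(A\to t)\in R,\ d_i\in D(A_i)\}.$$
By distributivity, $V(A)=\|D(A)\|$ holds throughout. The right-hand side is monotone in $D$, so by induction over the assignments no set ever shrinks. Let $D_n$ be $D$ after $n$ rounds. The claim on heights follows by induction on $n$. ∎

**Theorem 6.2 (correctness).** If the value computation algorithm terminates, then it ends with $V(A)=\sum^\oplus_{d\in \mathrm T_A}\|d\|$ for every $A\in N$.

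*Proof.* If it stops after round $n$, then every assignment fixes $V_n$, so $V_m=V_n$ for all $m\ge n$. The sets $D_{i+1}(A)\setminus D_i(A)$ partition $\mathrm T_A$, and the partial sums of their weights are $V_1(A),V_2(A),\dots$. By d-completeness, the total sum is $V_n(A)$. ∎

**Theorem 6.3 (termination).** The value computation algorithm terminates if and only if there are only finitely many essential trees.

*Proof.* Suppose that, for every $A$, the set $E_A$ of essential trees in $\mathrm T_A$ is finite. We show by induction on size that $E_A$ absorbs every redundant $d\in \mathrm T_A$.

Let $D$ be the set of trees in $\mathrm T_A$ that are smaller than $d$. Then $E_A\cup D$ absorbs $d$. By induction, $E_A$ absorbs each tree in $D\setminus E_A$, so $\|E_A\cup D\|=\|E_A\|$. Hence $E_A$ absorbs $d$.

For all large $n$ and all $A$ we have $E_A\subseteq D_n(A)$, and therefore $V_n(A)=\|D_n(A)\|=\|E_A\|$. Thus the algorithm terminates. The converse is proved in Appendix A. ∎

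Together with Theorem 4.2, this gives Theorems 7.6 and 7.8 of [MV19b].

**Corollary 6.4.** The value computation algorithm terminates and is correct on every closed wRTG-LM.

### 6.2 Properties of the M-monoid parsing algorithm

> *In this subsection, $\mathcal L$ is finitely decomposable and $\mathrm T(a)$ is the set of trees of $G$ with value in $\mathrm{factors}(a)$.*

**Theorem 6.5.** Run the M-monoid parsing algorithm on $\overline G$ and $a$.

(i) If it terminates, then it returns $\mathrm{parse}(a)$.

(ii) It terminates if and only if $\mathrm T(a)$ contains only finitely many type-essential trees.

*Proof.* Part (i) follows from Lemma 5.1 and Theorem 6.2.

By Lemma 5.1, the essential trees of $G'$ that start from items correspond to the type-essential trees in $\mathrm T(a)$. A tree that starts from $[A_0,a]$ has a single immediate subtree, and by Observation 3.1 it is redundant if that subtree is. So (ii) follows from Theorem 6.3. ∎

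**Theorem 6.6.** The M-monoid parsing algorithm terminates and is correct for every $a$ if

(i) $\overline G$ is nonlooping, or

(ii) $\overline G$ is closed and all its loops are neutral.

*Proof.* The subtrees of trees in $\mathrm T(a)$ have at most $M=|R|\cdot|\mathrm{factors}(a)|$ types. So any $M+1$ consecutive positions on a path of such a tree include a loop. In case (i), all trees in $\mathrm T(a)$ therefore have height at most $M$.

In case (ii), let $\overline G$ be $c$-closed and let $d\in \mathrm T(a)$ have height at least $(cW+1)(M+1)$. Some branch of $d$ contains $cW+1$ disjoint blocks of length $M+1$, and each block contains a neutral elementary cycle. Thus $c+1$ blocks contain the same neutral $w$. By Lemma 4.1, $d$ is absorbed by $\mathrm{cutout}(d,w)$, which consists of smaller trees of the same type. Hence $d$ is not type-essential.

In both cases Theorem 6.5 applies. ∎

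### 6.3 Closedness alone does not imply termination

The *CFG-algebra* consists of the strings over an alphabet, with operations that concatenate their arguments and fixed strings. It is finitely decomposable, because the factors of a string are substrings of it. We write rules over this algebra as ordinary context-free rules.

**Theorem 6.7.** There are a $0$-closed wRTG-LM over a CFG-algebra and a string on which the M-monoid parsing algorithm does not terminate.

*Proof.* Let $\mathbb K=[0,2]$ with $\oplus=\max$, $\mathbb 0=0$ and $\sum^\oplus=\sup$. Take the following rules, with initial nonterminal $A$.

| rule | weight |
|---|---|
| $r:\ A\to AB$ | $(x,y)\mapsto\sqrt{xy}$ |
| $s:\ A\to\varepsilon$ | $2$ |
| $u_0:\ B\to\varepsilon$ | $1$ |
| $u_1:\ B\to\mathsf b$ | $1/2$ |

Let $\Omega$ consist of these operations, the identity, and the zero operations. Then $\mathbb K$ is d-complete. It is distributive because $\sqrt{xy}$ is monotone in each argument and vanishes when an argument does.

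The trees in $\mathrm T_A$ are the $d_z$ with $z\in\{0,1\}^*$, where $d_\varepsilon=s$ and $d_{zi}=r(d_z,u_i)$. The value of $d_z$ has one $\mathsf b$ for each $1$ in $z$, and
$$\|d_\varepsilon\|=2,\qquad \|d_{z0}\|=\sqrt{\|d_z\|},\qquad \|d_{z1}\|=\sqrt{\|d_z\|/2}.$$

*The wRTG-LM is $0$-closed.* The only elementary cycle that occurs in a branch is $rr$, and it occurs only in trees $d_z$ with $|z|\ge2$. Let $i$ be the first letter of such a $z$. Cutting repeatedly at the root shows that $d_i\in\mathrm{cutout}(d_z,rr)$. Since $\|d_i\|\in\{1,\sqrt2\}$, both recursion steps map the interval $[0,\|d_i\|]$ into itself. Hence $\|d_z\|\le\|d_i\|$, and $\mathrm{cutout}(d_z,rr)$ absorbs $d_z$.

*The algorithm does not terminate on $\mathsf{bb}$.* Read $z$ from left to right. From the first $1$ on, the weight is at most $1$. From the second $1$ on, it is less than $1$. So every tree with value $\mathsf{bb}$ has weight less than $1$. On the other hand,
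$$\|d_{110^n}\|=2^{-2^{-n-1}}\longrightarrow 1\qquad(n\to\infty),$$
so $\mathrm{parse}(\mathsf{bb})=1$. By Lemmas 5.1 and 6.1, after each round $V([A,\mathsf{bb}])$ is a finite sum of weights less than $1$, and so it is less than $1$. Termination would contradict Theorem 6.5(i). ∎

The geometric mean is continuous, so the example also satisfies the stronger, countable form of distributivity used in [Mör23].

The step of [MV19b] that fails is Lemma 7.10, which says that the first phase preserves closedness. Its proof in Appendix A.16 identifies the cutout trees of $G'$ with those of $G$. However, a cut in $G'$ keeps the value in $\mathcal L$, whereas a cut in $G$ may change it. In the example, $d_{110^n}$ is absorbed by its cutout tree $d_1$, which is a tree for $\mathsf b$ and contributes nothing to $\mathrm{parse}(\mathsf{bb})$.

## 7 Application scenarios

Theorem 6.6(i) is the case that [MV19b] uses for semiring parsing and for algebraic dynamic programming. We record three classes with loops that are also unaffected by the counterexample. Of the properties of a *superior* M-monoid we need only two: $\oplus$ is the minimum of a total order, and the result of each operation is at least each of its arguments.

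**Corollary 7.1.** The M-monoid parsing algorithm terminates and is correct on every wRTG-LM with finitely decomposable language algebra that

(i) has a superior weight algebra, or

(ii) has a finite weight algebra with idempotent $\oplus$, or

(iii) is a closed context-free grammar without rules $A\to\varepsilon$.

*Proof.* (i) If $p,q$ is a loop in $d$, then $\{d|_q\}$ absorbs $d|_p$. Hence $d$ is absorbed by the smaller tree $d[d|_q]_p$, which has the same type. So type-essential trees have no loops, and those in $\mathrm T(a)$ have bounded height. Apply Theorem 6.5.

(ii) Among trees of equal type and equal weight, only those of least size can be type-essential. Finitely many types and weights occur in $\mathrm T(a)$, so Theorem 6.5 applies.

(iii) Every tree has a nonempty value. The string does not change along a loop, so the loop consists of chain rules $A\to B$. It thus contains an elementary cycle of chain rules, which is neutral. Apply Theorem 6.6(ii). ∎

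## A Additional proofs

*Proof of the converse in Theorem 6.3.* Suppose that the algorithm stops after round $n$, so that $V_m=V_n$ for all $m\ge n$. Let $d\in \mathrm T_A$ be larger than all trees in $D_n(A)$, and put $x=\|D_n(A)\|$ and $y=\|d\|$. Since $d\in D_m(A)$ for some $m>n$, there is a $z$ with $x=x\oplus y\oplus z$.

We now use the standard argument that d-complete monoids are naturally ordered (cf. [Kar92, MV19b]). Let $\sigma=\sum^\oplus_{i\in\mathbb N}(y\oplus z)$. Applying d-completeness to the sequence $x,\ y\oplus z,\ y\oplus z,\dots$ gives $x\oplus\sigma=x$. Regrouping the infinitely many copies of $y$ gives $\sigma\oplus y=\sigma$. Therefore
$$x\oplus y=x\oplus\sigma\oplus y=x\oplus\sigma=x.$$
So $D_n(A)$ absorbs $d$, and $d$ is redundant. Hence the essential trees have bounded size, and there are only finitely many of them. ∎
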